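\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}

\title[Smooth hull functions in driven Frenkel-Kontorova models]{Smooth hull functions and absolute continuity of the transport speed in periodically driven Frenkel-Kontorova models}
\author{Claude}
\date{Autonomous unpublished manuscript}

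\begin{document}

\begin{abstract}
We study the over-damped Frenkel-Kontorova chain with harmonic springs in a smooth, time-periodic site potential of any strength, subject to a constant force. This covers both the ac-driven chain and the pulsating ratchet under load. We prove an analogue of Herman's global theorem on circle diffeomorphisms: for every mean spacing and almost every transport speed, the dynamical hull function is a $C^\infty$ diffeomorphism. Consequently the speed is an absolutely continuous function of the force, and the staircase of Shapiro steps is incomplete wherever it rises. The main tools are cross-ratio estimates along a random walk generated by the linearized equation, and an exclusion of resonant speeds based on the planarity of space-time.
\end{abstract}

\maketitle

\section{Introduction}

A periodically driven elastic medium on a periodic substrate can move in two ways. It can lock to the drive, so that its speed does not respond to a small additional force, or it can slide quasi-periodically. The competition between the two underlies the Shapiro steps of charge-density waves and Josephson junction arrays, and the response of collective ratchets to a load (see \cite{FBG,FM} for reviews).

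The basic model is the over-damped Frenkel-Kontorova chain
\begin{equation}\label{fk}
\frac{d}{dt}u_n=J(t)(u_{n+1}-2u_n+u_{n-1})+f(t,u_n)+F,\qquad n\in\Z .
\end{equation}
Throughout, $J$ and $f$ are $1$-periodic in $t$, $J$ lies between two positive constants, and $f$ is $1$-periodic and $C^\infty$ in $u$. We assume that $J$ and all $\partial_u^mf$, $m\ge0$, are bounded, and continuous except at finitely many $t$ per period. The ac-driven chain has $f=V'(u)+A\sin2\pi t$. The pulsating ratchet has $f=K(t)V'(u)$, and then $F$ is the load.

Solutions at bounded distance from $(n\rho)_{n\in\Z}$ have a common transport speed $v(\rho,F)$, and each particle stays within a bounded distance of uniform motion. The speed is continuous and non-decreasing in $F$, and $|v-F|\le\sup|f|$. For each mean spacing $\rho$ there are \emph{synchronized} solutions, that is, entire solutions which do not cross their integer translates in $n$, $t$ and $u$. They can be written as
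\begin{equation}\label{hull}
u^x_n(t)=h(x+n\rho+vt,t),\qquad h(x+1,t)=h(x,t)+1,\quad h(x,t+1)=h(x,t),
\end{equation}
with a \emph{dynamical hull function} $h$ which is monotone in $x$. For these facts see Qin \cite{Qin}, Forcadel, Imbert and Monneau \cite{FIM}, and Rabar and Slijep\v{c}evi\'{c} \cite{RS}. The last paper also bounds the ratchet speed from below in terms of the arithmetic of $\rho$.

The character of the motion is decided by the regularity of $h$. Without driving, $h$ becomes discontinuous when the potential is strong \cite{AL}. With a constant drive and $v\ne0$, time translation makes $h$ regular (see \cite{BM} for such sliding states). With a periodic drive there is no continuous symmetry, and small divisors appear. Flor\'{\i}a and Falo \cite{FF,FM} found numerically that incommensurate chains lose smoothness of $h$ when they lock at resonant speeds, in the so-called dynamical Aubry transition. Slijep\v{c}evi\'{c} \cite{Sl} described the dynamics on the depinned side of this transition. Simulations have also been interpreted as showing complete mode locking \cite{Sok}. To our knowledge, no published result decides whether smooth sliding of an incommensurate chain is typical when the potential and the periodic drive are strong.

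For $\rho=0$ the question concerns one circle diffeomorphism, and it was answered by Herman \cite{He} and Yoccoz \cite{Yo}. For irrational $\rho$ there is no evident smooth circle map to which their theorem could be applied, because the infinite chain has no spectral gap. We show that the conclusion nevertheless holds for every $\rho$ and almost every $v$.

As in circle dynamics \cite{KT,Yo}, we estimate the distortion of cross-ratios. The orbit of a circle map is replaced by a random walk in space-time. The new difficulty is that this walk can be trapped in a small set of phases, and that its effective frequency depends on an unknown drift. We prove that loss of smoothness forces such trapping, and that trapping occurs only for a small set of speeds. The steps are stated in Section \ref{s:outline}.

\section{Statement of the results}

A \emph{smooth hull function} for $(\rho,v)$ is a function $h$ as in (\ref{hull}) such that, for some $F$, every $u^x$ solves (\ref{fk}), all the derivatives $\partial_x^mh$, $m\geq 0$, are continuous, and $h_x>0$.

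\begin{theorem}\label{t:main}
For every $\rho\in\R$ and Lebesgue almost every $v\in\R$ there is a smooth hull function for $(\rho,v)$.

More precisely, for each $\delta>0$ there are constants $C_0,C_1,\dots$, depending only on $\delta,J,f$, with the following property. For every $\rho$, every unit interval contains a closed set of speeds, of measure at least $1-\delta$, whose hull functions satisfy
\begin{equation}\label{bounds}
|\partial_x^m\log h_x|\le C_m,\qquad m\ge0 .
\end{equation}
\end{theorem}

There is no smallness assumption on $f$ and no arithmetic assumption on $\rho$.

\begin{corollary}\label{c:main}
Fix any $\rho\in\R$.

(i) For almost every $v$ there is exactly one force $F$ with $v(\rho,F)=v$. For all $F'\ne F$,
\begin{equation}\label{mobility}
\frac1{\max h_x}\le\frac{v(\rho,F')-v(\rho,F)}{F'-F}\le\frac1{\min h_x}.
\end{equation}
The synchronized solutions with this force and mean spacing $\rho$ are exactly the $u^x$, $x\in\R$.

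(ii) The function $F\mapsto v(\rho,F)$ is locally absolutely continuous.

(iii) In every interval of forces on which the speed is not constant, the forces with a smooth hull function contain a set of positive measure. In particular, the mode-locking plateaus do not have full measure in that interval.
\end{corollary}

\begin{remarks}
(i) An exceptional set is unavoidable. By (\ref{mobility}) it contains the speed of every Shapiro step. Already for circle maps, smoothness can also fail at Liouville rotation numbers \cite{He}.

(ii) For almost every $v$, the synchronized invariant measure studied in \cite{RS} is therefore the image of Lebesgue measure under $x\mapsto u^x(0)$. The distribution of a particle modulo $1$ has a positive $C^\infty$ density at all times.
\end{remarks}

\section{Outline of the paper}\label{s:outline}

We prove estimates for rational $\rho$ with constants independent of $\rho$, and pass to the limit at the end. For $x\in\T=\R/\Z$, $|x|$ denotes the distance to $0$. Let $\cD_\kappa$ be the set of $v$ such that
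\begin{equation}\label{dio}
|m\rho-kv \bmod 1|\ge\kappa(k+|m|)^{-3}\qquad\text{for all integers }m\text{ and }k\ge1 .
\end{equation}
Its complement has measure $O(\kappa)$ in each unit interval, uniformly in $\rho$.

\begin{proposition}\label{p:rational}
If $\rho$ is rational and $v\in\cD_\kappa$, there is a smooth hull function.
\end{proposition}

In the rest of this section and in Sections \ref{s:modulus}--\ref{s:higher}, $\rho$ is rational, $v\in\cD_\kappa$, and $h$ is such a function. Constants $C,c>0$ depend only on $J,f,\kappa$ unless stated otherwise. We also \emph{reverse time} there, keeping the names $h,J,f$. The equation becomes
\[
Dh+\Delta h+f(t,h)+F=0,
\]
where $D=\partial_t-v\partial_x$ and $\Delta g=J(t)\,(g(x+\rho)-2g(x)+g(x-\rho))$. We often omit the argument $t$. Put
\[
p=h_x,\qquad \ell=\log p,\qquad\varphi_r(x,t)=h(x+r,t)-h(x,t),\qquad M(r)=\max\varphi_r .
\]
We call $\varphi_r(x,t)$ the \emph{mass} of $[x,x+r]$. Both $p$ and $\varphi_r$ are positive solutions of an equation $D\varphi+\Delta\varphi+c_\varphi\varphi=0$, where $c_\varphi$ is a derivative or a divided difference of $f$. Two such coefficients differ by at most $C$ times the diameter of the set of values of $h$ involved.

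\subsection*{The walk}
A \emph{site} is a point $(n,t)\in\Z\times\R$. A \emph{path} $\gamma$ is a piecewise constant integer function of $t$ with jumps $\pm1$. If it starts at time $t_0$ with phase $x\in\T$, its phase at time $t$ is
\[
x_t=x+\rho(\gamma_t-\gamma_{t_0})-v(t-t_0).
\]
Let $\PP^0$ be the law of the walk which jumps by $\pm1$ with rates $J(t)$. For a positive solution $\varphi$, let $\PP^\varphi$ have the Feynman-Kac density
\begin{equation}\label{density}
\frac{d\PP^\varphi}{d\PP^0}\Big|_{[t_0,t]}=\exp\Big(\int_{t_0}^tc_\varphi(x_s,s)\,ds\Big)\frac{\varphi(x_t,t)}{\varphi(x,t_0)} .
\end{equation}
This is the Markov chain with rates $J\varphi(x\pm\rho)/\varphi(x)$. By \emph{the walk} we mean $\PP=\PP^p$, and we write $D+\cL$ for its generator. We use three standard facts.
\begin{itemize}
\item[(W1)] If $\psi$ is another positive solution, then $(\psi/\varphi)(x_t,t)\exp\int(c_\psi-c_\varphi)$ is a $\PP^\varphi$-martingale. It is a supermartingale if $D\psi+\Delta\psi+c_\psi\psi\le0$.
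\item[(W2)] $\PP^0(\max_{t\le t_0+T}|\gamma_t-\gamma_{t_0}|\ge m)\le2e^{CT-m}$.
\item[(W3)] The transition probabilities on $\Z$ between two fixed times satisfy $P(a,b)P(a',b')\ge P(a,b')P(a',b)$ for $a<a'$, $b<b'$ (Karlin and McGregor \cite{KM}).
\end{itemize}

\subsection*{The steps}
The first step is a weak modulus of continuity.

\begin{proposition}\label{p:modulus}
For $0<r<1$ we have $M(r)\le C\exp(-(\log1/r)^{c})$.
\end{proposition}

The second step concerns trapping. For a small $\ve>0$ we always write
\[
N=\log(1/\ve),\qquad\eta=\ve N^{-B},
\]
where $B$ is a large constant fixed in Section \ref{s:rare}.

\begin{definition}
A Borel set $\cS$ of points $(x,t)\in\T^2$ is \emph{$\ve$-clustered} if any two of its points with the same $t$ are at distance at most $\eta$ or at least $\ve$. Each time slice then splits into at most $1/\ve$ \emph{clusters}. A path started at $(x,t_0)$ \emph{returns} at time $t\in t_0+\{1,2,\dots\}$ if $|x_t-x|\le\eta$. The speed $v$ is \emph{$\ve$-resonant} if
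\begin{equation}\label{harnack}
|\ell(x,t)-\ell(x',t)|\le1\quad\text{whenever }|x-x'|\le\ve,
\end{equation}
and there are an $\ve$-clustered set $\cS$ and a point of $\cS$ from which the walk, with probability greater than $2/3$, returns without having left $\cS$ earlier.
\end{definition}

\begin{proposition}\label{p:rare}
For $\ve\le c$, the $\ve$-resonant speeds have outer measure at most $N^{-2}$ in each unit interval.
\end{proposition}

Suppose (\ref{harnack}) holds and $v$ is not $\ve$-resonant. Before its exit time $T_\cS$ from an $\ve$-clustered set, the walk then visits each cluster at most $3$ times on average. Summing over clusters and integrating over $t\bmod1$ gives
\begin{equation}\label{escape}
\E\,(T_\cS-t_0)\le3/\ve,\qquad\E\int_{t_0}^{T_\cS}\varphi_r(x_t,t)\,dt\le C(1+r/\ve).
\end{equation}
The last two steps turn this into regularity.

\begin{proposition}\label{p:first}
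If $v$ is not $\ve$-resonant for any dyadic $\ve\le\ve_0$, then $\ell(\cdot,t)$ is bounded in $C^{3/4}$ by a constant depending only on $J,f,\kappa,\ve_0$.
\end{proposition}

\begin{proposition}\label{p:higher}
Under the same assumption, (\ref{bounds}) holds with $C_m$ depending only on $m,J,f,\kappa,\ve_0$.
\end{proposition}

\section{Rational mean spacings}

\begin{proof}[Proof of Proposition \ref{p:rational}]
Let $q$ be the denominator of $\rho$, and choose $F$ with $v(\rho,F)=v$. On the space of configurations with $u_{n+q}=u_n+q\rho$, the time-one map $\Phi$ of (\ref{fk}) is a $C^\infty$ diffeomorphism. The entries of its derivative lie between two positive constants. The translations $(u_n)\mapsto(u_{n+m}+l)$ commute with $\Phi$. They form a cyclic group, whose generator $G$ raises the mean of $u_0,\dots,u_{q-1}$ by $1/q$.

As in \cite{Qin}, consider the non-decreasing $G$-invariant curves, parametrized by this mean. They form a compact convex set on which $\Phi$ acts continuously. Schauder's theorem gives an invariant curve. Its quotient by $G$ is a circle, on which $\Phi$ has rotation number $qv$.

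A chord of the curve is the image of a non-negative vector under $n$ averaged derivatives of $\Phi$, for every $n$. Positive matrices contract directions in the positive cone uniformly, by Birkhoff's theorem. Hence the curve is $C^1$, and is tangent to the leading, strictly positive direction of a dominated splitting.

A $C^1$ circle diffeomorphism with irrational rotation number is uniquely ergodic, so its Lyapunov exponent exists uniformly and is zero. The circle is therefore $r$-normally hyperbolic for every $r$, and so it is $C^\infty$ \cite[Theorem 4.1]{HPS}. By the Herman-Yoccoz theorem \cite{Yo}, a $C^\infty$ circle diffeomorphism with Diophantine rotation number is $C^\infty$ conjugate to a rotation. Thus the curve has a regular smooth parametrization $w$ with $Gw(x)=w(x+1/q)$ and $\Phi w(x)=w(x+v)$. Set $h(x+vt,t)=u_0(t)$, where $u(0)=w(x)$.
\end{proof}

This argument gives no uniformity in $q$.

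\section{A modulus of continuity}\label{s:modulus}

The path without jumps gives $\varphi_r(x,t)\ge e^{-Ck}\varphi_r(x-kv,t+k)$. By (\ref{dio}), the points $kv$ with $0\le k\le Cr^{-C}$ are $r/2$-dense in $\T$. Some interval of length $r/2$ has mass at least $r/4$. Therefore
\begin{equation}\label{depth}
\min\varphi_r\ge\exp(-Cr^{-C}),\qquad 0<r\le2 .
\end{equation}

\begin{proof}[Proof of Proposition \ref{p:modulus}]
Let $r$ be small, let $M=M(r)\in[r,1]$, and let $r'=r^{C'}$ with $C'$ large. Call $[x,x+r']$ the \emph{core} at $x$. In this proof $\varphi_0$ denotes its mass, $\varphi_\pm$ the masses of the two adjacent intervals of length $r$, and $\varphi$ the sum of the three. Consider the cross-ratio
\[
X=\frac{\varphi_-\varphi_+}{\varphi_0\varphi}.
\]
In terms of $\alpha_\pm=\varphi_\pm/\varphi_0$, the function $\sqrt X$ is concave. Indeed it is the geometric mean of the concave functions $\alpha_-(1+\alpha_+)/(1+\alpha_-+\alpha_+)$ and $\alpha_+/(1+\alpha_+)$. The combination $c_{\varphi_-}+c_{\varphi_+}-c_{\varphi_0}-c_\varphi$ is a third divided difference of $f$ multiplied by
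\[
(\varphi_-+\varphi_0)(\varphi_0+\varphi_+)=(1+X)\varphi_0\varphi .
\]
This factor is at most $6\varphi_0$ while $X\le1/M$. By (W1) and concavity, $\sqrt X\exp(-C\int\varphi_0)$ is a $\PP^{\varphi_0}$-supermartingale until $X$ exceeds $1/M$.

We claim that at any fixed time there are at most $r^{-C}$ disjoint cores with $X\le1/M$, with $C$ independent of $C'$. Such a core has $\min\varphi_\pm\le3\varphi_0/r$. Consider those with $\varphi_+\le3\varphi_0/r$ whose right endpoints lie in $[w,w+r/2]$. As $y$ moves left across one of them, the mass of $[y,w+r]$ grows by a factor at least $1+r/3$. By (\ref{depth}) this happens at most $r^{-C}$ times. Summing over $O(1/r)$ windows, and treating $\varphi_-$ likewise, proves the claim.

Let $T\le r^{-C}$ be an integer exceeding this bound. Start $\PP^{\varphi_0}$ at a point where $\varphi_0=M(r')\ge r'$. By (\ref{density}) and (W2), with probability at least $1/2$ the path moves by at most $T^2$ during time $T$. On this event, if $C'$ is large, (\ref{dio}) shows that cores at times differing by a non-zero integer are disjoint. Hence $\int\varphi_0\le1$, and by the claim $X$ exceeds $1/M$ at some time. The supermartingale inequality now gives $X\ge c/M$ at the starting point.

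Thus $\min\varphi_\pm\ge cM(r')/M(r)$ there, which yields
\[
(1+c)M(r')\le M(2r),\qquad M(r')\le CM(r)^2 .
\]
Iterating the first inequality makes $CM\le1/2$. Iterating the second then proves the proposition.
\end{proof}

\section{Resonant speeds are rare}\label{s:rare}

We prove Proposition \ref{p:rare}. A resonance produces a periodic path in space-time whose translates act as partial barriers, and so prescribe the direction of every walk. We then show that nearby resonant speeds cannot prescribe many different directions.

In this section $C$ does not depend on $B$, and $\ve$ is small once $B$ is chosen. At a jump time we regard a path as occupying both sites. This changes the event of staying in $\cS$ only by a null set, and it ensures that paths which cross must meet.

\subsection{Loops}
Fix an $\ve$-resonant $v$ and its set $\cS$. A \emph{loop} is a path which stays in $\cS$ before its first return, stopped at that return.

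\begin{lemma}\label{l:loops}
There are a dyadic $k\le2\ve^{-2}$, a number $Y\ge\ve$, a point $(x_0,t_0)\in\cS$, and families $\Gamma\subset\Gamma_0$ of loops from this point, starting at the site $O=(0,t_0)$ and with durations in $(k/2,k]$, such that:

(i) Along each loop in $\Gamma$ we have $|\gamma|\le CkN$, and the mass of $[x_t-30Y,x_t+30Y]$ has time integral at most $C\log N$.

(ii) For $|s|\le25Y$, the walk started at $O$ with phase $x_0+s$ follows a path of $\Gamma$ with probability at least $N^{-C}$.

(iii) Either $Y=1/2$, or there are sites $Q$ and $Q+y_*$ on loops of $\Gamma_0$, with $y_*\in\Z^2$, whose phases are at distance between $Y$ and $2Y$.
\end{lemma}

\begin{proof}
Let $\pi(k)$ be the supremum, over starting points in $\cS$, of the probability of a loop of duration at most $k$. If $\pi(k)\le1/2$, then within time $k$ and before leaving $\cS$ each cluster is visited at most twice on average.

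Let $2^{j_0}\in[\ve^{-2},2\ve^{-2})$. If $\pi(2^{j_0})\le1/2$, then the walk stays in $\cS$ for time $2^{j_0}$ with probability $O(\ve)$, contrary to resonance. So there is a least $k=2^j\le2^{j_0}$ with $\pi(k)>\frac14+\frac j{4j_0}$. By minimality $\pi(k/2)\le1/2$, and from some $(x_0,t_0)\in\cS$ the family $\Gamma_0$ of loops with duration in $(k/2,k]$ has probability at least $c/N$.

Let $\mathcal T$ be the set of sites visited by these loops before their return. Consider the distances between phases of sites of $\mathcal T$ whose times differ by an integer. Let $Y$ be the infimum of those which are at least $\ve$, or $Y=1/2$ if there are none. This gives (iii).

In each time slice the clusters met by $\mathcal T$ are $Y$-separated, and each is visited at most $C$ times on average within time $k$. Hence the integral in (i), restricted to sites in $\mathcal T$ and stopped on leaving $\cS$, has expectation at most $C$ from every starting site. By the Markov property it has exponential tails (Khasminskii's argument). So it exceeds $C\log N$ with probability at most $N^{-2}$. By (\ref{density}), (\ref{harnack}) and (W2), loops with $\max|\gamma|>CkN$ also have probability at most $N^{-2}$. Removing both sets gives $\Gamma$ and (i).

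A change of the initial phase by $s$ changes the exponent in (\ref{density}) by at most $C\log N$, by (i). The other factor in (\ref{density}) stays in $[1/e,e]$, since a loop changes the phase by at most $\eta$. This gives (ii).
\end{proof}

\subsection{Strips}
Fix a loop in $\Gamma$, with space-time increment $z=(m_0,k_0)$ and \emph{slope} $\beta=m_0/k_0$. Let $\gamma^\circ$ be its $z$-periodic extension to all times. Choose $\bar v$ with $m_0\rho-k_0\bar v\in\Z$ and $|\bar v-v|\le2\eta/k$. For $y=(m,k')\in\Z^2$ put
\[
\tau(y)=m-\beta k',\qquad d(y)=m\rho-k'\bar v\in\T .
\]
Both maps are additive and vanish on $z$. Put $\theta(n,t)=x_0+n\rho-\bar v(t-t_0)$. A walk at the site $P$ with phase $\theta(P)+s$ is said to have \emph{offset} $s$. The offset changes at the rate $\bar v-v$, whatever the path. Translating a walk by $y$ subtracts $d(y)$ from its offset.

\begin{lemma}\label{l:separate}
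If $10^3\eta\le|d(y)|\le\ve/2$, then $\gamma^\circ+y$ meets neither $\gamma^\circ$ nor any concatenation, starting at $O$, of at most $30$ loops of $\Gamma_0$. Moreover $\tau(y)\ne0$, and $\gamma^\circ+y$ lies to the right of $\gamma^\circ$ exactly when $\tau(y)>0$.
\end{lemma}

\begin{proof}
Along $\gamma^\circ$ and along the concatenations, $\theta$ is within $100\eta$ of $\cS$. A meeting would give two points in one slice of $\cS$ whose distance is within $200\eta$ of $|d(y)|$. This is impossible. Finally, $\tau(y)$ is the time average of the horizontal difference between $\gamma^\circ+y$ and $\gamma^\circ$.
\end{proof}

For the rest of this subsection, suppose we are given $y$ with
\begin{equation}\label{admissible}
10^4\eta\le|d(y)|\le\ve N^{-B/3},\qquad\tau(y)>0 .
\end{equation}
The paths $\gamma^\circ+jy$ are strictly ordered and cut space-time into strips. Define the \emph{index} $I(P)$ as the largest $j$ such that $P$ is on or to the right of $\gamma^\circ+jy$. Then $I(P+y)=I(P)+1$ and $I(P+z)=I(P)$. The concatenations in Lemma \ref{l:separate} have index in $\{-1,0\}$.

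Let $n_0=N^{B/4}$. For $z'\in\Z^2$ with $|d(z')|\le\ve/10$, and an integer $2\le n\le n_0$,
\begin{equation}\label{index}
\tau(z')\ge n\tau(y)\quad\Longrightarrow\quad I(P+z')\ge I(P)+n-2\ \text{ for all }P .
\end{equation}
Indeed, Lemma \ref{l:separate} applies to $z'-jy$ for at least one $j\in\{n-2,n-1\}$. The symmetric statement holds for negative $\tau(z')$.

\begin{lemma}\label{l:barrier}
Consider walks which have offset $s$ at time $t_1$, where $|s|\le20Y$.

(i) Let $|j|\le2n_0$. Start such a walk at the site $O+jy+lz$, with $l$ chosen so that its time is in $(t_1-k,t_1]$. With probability at least $N^{-C}$ it follows $30$ successive translated loops of $\Gamma$. Its index then stays in $\{j-1,j\}$.

(ii) Let $|i|,n\le n_0$ and $t_1<t_2\le t_1+10k$. From any site of index at most $i$ at time $t_1$, the walk has index at least $i+n$ at time $t_2$ with probability at most $2\exp(-nN^{-C})$. The same holds in the opposite direction.
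\end{lemma}

\begin{proof}
Part (i) follows from Lemma \ref{l:loops}(ii) by translation, since $|jd(y)|\le\ve\le Y$.

For (ii), let $B_j$ and $B_j'$ be the sets of sites at time $t_2$ with index in $\{j-1,j\}$ and greater than $j$, respectively. By (i) there is a site $a_j$ at time $t_1$, with index in $\{j-1,j\}$, such that $P(a_j,B_j)\ge N^{-C}$. If $a<a_j$, then (W3) gives $P(a,B_j)\ge N^{-C}P(a,B_j')$. Thus $P(a,B'_{j-2})\ge(1+N^{-C})P(a,B_j')$. Iterate over $j=i+2,i+4,\dots$.
\end{proof}

Next we show that these barriers are present at every phase.

\begin{lemma}\label{l:cover}
For every $(x,t)\in\T^2$ there is a site $P$, with time congruent to $t$ modulo $1$, such that $I(P)=0$ and $|x-\theta(P)|\le3Y$.
\end{lemma}

\begin{proof}
This is trivial if $Y=1/2$. Otherwise take $Q,y_*$ from Lemma \ref{l:loops}(iii), so that $Y-2\eta\le|d(y_*)|\le2Y+2\eta$. We first show that
\begin{equation}\label{chord}
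I(P)=0\quad\Longrightarrow\quad|I(P\pm y_*)|\le N^C .
\end{equation}
Put $I'(P)=I(P+y_*)$. At every site $Q+jy+lz$, both $I$ and $I'$ belong to $\{j-1,j\}$. Let $P$ have time $t'$ and index $0$, and let $j$ be an integer of size $N^{C'}$, with $C'$ large.

Translate by $-y_*$ a walk with offset $0$ from Lemma \ref{l:barrier}(i). This gives a walk with offset at most $3Y$ which, with probability at least $N^{-C}$, has $I'\in\{j-1,j\}$ throughout $[t'-2k,t']$. Choose $l$ so that $Q+(j-2)y+lz$ has time in $[t'-2k,t'-k]$. On the event just described the walk passes to the right of this site, so $I\ge j-3$ at that time. By Lemma \ref{l:barrier}(ii), with positive probability it has both $I>0$ and $I'\le j$ at time $t'$. Then $P$ lies to its left, so $I'(P)\le j$. The lower bound and the case of $-y_*$ are symmetric. This proves (\ref{chord}).

Now take any site $P$ of index $0$ at time $t$, and move $x$ around $\T$, starting from $\theta(P)$. Whenever $|x-\theta(P)|$ reaches $3Y$, replace $P$ by $P\pm y_*-jy$. Here the sign is chosen to move $\theta$ towards $x$, and $j$ restores the index $0$. By (\ref{chord}) and (\ref{admissible}), $|jd(y)|\le\ve/10$ if $B$ is large. So the distance drops below $5Y/2$, and we can continue around the circle.
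\end{proof}

Combining Lemmas \ref{l:barrier} and \ref{l:cover} with (\ref{index}), we obtain the following. Let $z'=(m',k')$ satisfy $0<k'\le k$, $|d(z')|\le\ve/10$ and $|\tau(z')|\ge n\tau(y)$, where $4\le n\le n_0$. Then from every starting point,
\begin{equation}\label{direction}
\PP(\gamma_{t+k'}-\gamma_t=m')\le2\exp(-nN^{-C}).
\end{equation}

\subsection{Comparison of nearby speeds}

\begin{lemma}\label{l:count}
Let $s_0=\ve N^{-B/2}$. Let $v_1,v_2,\dots$ be $\ve$-resonant speeds with the same $k$, lying in an interval of length $s_0/k$ and pairwise at least $10^5\eta/k$ apart. Then there are at most $N^C$ of them.
\end{lemma}

\begin{proof}
Objects attached to $v_i$ carry the subscript $i$. For $j\ne i$ we have $d_i(z_j)=k_{0,j}(\bar v_j-\bar v_i)$, so $10^4\eta\le|d_i(z_j)|\le2s_0$. By Lemma \ref{l:separate} the slopes are distinct. Put $g_i=\min_{j\ne i}|\beta_i-\beta_j|$. For a minimizing $j$, one of $\pm z_j$ satisfies (\ref{admissible}) for $v_i$. Call it $y_i$; then $\tau_i(y_i)\le kg_i$.

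We claim that, for an integer $n$ of size $N^{C'}$ with $C'$ large,
\begin{equation}\label{slopes}
|\beta_i-\beta_j|\le4n\max(g_i,g_j)\qquad\text{for all }i,j .
\end{equation}
This proves the lemma. Indeed $k^{-2}\le g_i\le CN$, so the $g_i$ fall into $O(N)$ dyadic ranges, and by (\ref{slopes}) each range contains $O(n)$ of them.

Suppose (\ref{slopes}) fails for a pair, labelled so that $F_1\ge F_2$. We will transfer loops from one of the two systems to the other, and contradict (\ref{direction}).

\emph{Step 1: a contact path.} Translate $h_2$ in $x$ so that $h_2\le h_1$, with equality at some $(x,t_1)$. Put
\[
U_i^s(m,t)=h_i(x+s+m\rho-v_i(t-t_1),t),\qquad U_i=U_i^0,\qquad s_1=30s_0 .
\]
For $|t-t_1|\le30k$ we have $U_2\le U_1^{s_1}$ and $U_2^{-s_1}\le U_1$. Since $F_1\ge F_2$, every difference $U_1^s-U_2^{s'}$ is a supersolution of its linear equation.

For small $s>0$, the difference $U_1^{-s}-U_2$ is negative at $(0,t_1)$. It stays negative along some path from this site of duration $2k$. Otherwise the Feynman-Kac formula, stopped when the difference becomes non-negative, would make it non-negative at $(0,t_1)$. Taking $s$ small enough, we obtain a fixed \emph{contact path} along which $U_1-U_2\le s_1\min(\min p_1,\min p_2)$.

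\emph{Step 2: the contact path crosses strips.} Let $z'=z_1+z_2=(m',k')$. The numbers $\tau_1(z')$ and $\tau_2(z')$ have opposite signs, and $|\tau_i(z')|\ge n\tau_i(y_i)$. Let $m''$ be the position of the contact path at time $t_1+k'$. Choose $i\in\{1,2\}$ with $(m''-m')\tau_i(z')\ge0$, and let $j$ be the other label.

By Lemma \ref{l:cover}, after a lattice translation the site $(0,t_1)$ has index $0$ and offset at most $3Y_i$ in system $i$. By (\ref{index}) the contact path reaches an index of modulus at least $10$. Start the walk of system $i$ as in Lemma \ref{l:barrier}(i), in the strip $\pm5$ on the same side. Let $E$ be the event that it follows $30$ loops of $\Gamma_i$. Then $\PP_i(E)\ge N^{-C}$. On $E$ the walk almost surely meets the contact path by time $t_1+2k$, and $\int\ve p_i\le C\log N$ by Lemma \ref{l:loops}(i) and (\ref{harnack}).

\emph{Step 3: contact persists along the loops.} Let $\psi=U_1^{2s_1}-U_2$ if $i=1$, and $\psi=U_1-U_2^{-2s_1}$ if $i=2$. This is a positive supersolution, and $|U_1-U_2|\le\psi+Cs_1p_i$. On the contact path, $\psi\le Cs_1p_i$. While $\psi\le\ve p_i$ we have $|c_\psi-c_{p_i}|\le C\ve p_i$.

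Apply (W1) from the first meeting time. The probability that $E$ occurs, and that $\psi$ exceeds $\ve p_i$ after this time and during the $30$ loops, is at most $N^Cs_1/\ve$. For large $B$ this is less than $\PP_i(E)/2$. The twentieth loop begins after $t_1+2k$. So there is a site from which, with $\PP_i$-probability at least $N^{-C}$, the walk follows a loop of $\Gamma_i$ along which $\int|U_1-U_2|\le C\log N$.

\emph{Step 4: transfer.} In either system these paths change the phase by at most $2s_0$. By (\ref{density}) and (\ref{harnack}), they have $\PP_j$-probability at least $N^{-C}$ as well.

Let $\tilde z$ be the increment of one of them. The loop changes $I_i$ by at most $1$, so (\ref{index}) gives $|\tau_i(\tilde z)|\le5\tau_i(y_i)$. Its slope is thus within $10g_i$ of $\beta_i$, and hence $|\tau_j(\tilde z)|\ge n\tau_j(y_j)$. There are at most $\ve^{-5}$ possible increments. Now (\ref{direction}) gives $N^{-C}\le2\ve^{-5}\exp(-nN^{-C})$, which is false for large $C'$.
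\end{proof}

\begin{proof}[Proof of Proposition \ref{p:rare}]
Fix $k$ and an interval of length $s_0/k$. By Lemma \ref{l:count}, the resonant speeds in it with this $k$ are covered by $N^C$ intervals of length $C\eta/k$. Sum over these intervals and over the $O(N)$ values of $k$. The outer measure per unit interval is at most $N^C\eta/s_0=N^{C-B/2}$. We now fix $B$ large.
\end{proof}

\section{The first derivative}\label{s:first}

We prove Proposition \ref{p:first} by a two-point maximum principle with a concave penalty, in the manner of Ishii and Lions \cite{IL}. For $x<y$ put
\[
\lambda(x,y)=\frac{h(y)-h(x)}{\sqrt{p(x)p(y)}},\qquad\omega(a)=a+a^{3/4},\qquad\Lambda(r)=re^{\omega(r/\sigma)} .
\]
Here $\sigma$ is the largest number such that $\lambda(x,y)\le\Lambda(y-x)$ for all $x<y$ and all $t$. It is positive because $h$ is smooth.

\begin{lemma}\label{l:holder}
We have $|\ell(x)-\ell(y)|\le C\omega(|x-y|/\sigma)$.
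\end{lemma}

\begin{proof}
The derivative of $-1/(h(x+s)-h(x))$ in $s$ is at least $1/(p(x)\Lambda(s)^2)$. Integrate over $s\ge r$, using $1-e^{-2\omega(a)}\le Ca^{3/4}$, and argue likewise to the left. This shows that the value of $p$ at either end of an interval of length $r$ is at least $1-C(r/\sigma)^{3/4}$ times its average $\bar p$. Splitting the interval gives the same bound at interior points. So the mean of $|p-\bar p|$ is at most $C(r/\sigma)^{3/4}\bar p$. Comparing averages over successive halves proves the lemma for $|x-y|\le c\sigma$. Longer distances follow by addition.
\end{proof}

Since $\int_\T p=1$, it suffices to bound $\sigma$ from below. We assume that $\sigma$ is small and derive a contradiction.

\subsection{The extremal pair}
As $\log(\lambda(x,x+r)/r)$ is bounded and is $O(r^2)$ for small $r$, equality $\lambda=\Lambda$ holds for some pair. Let $r$ be its length. For lengths at least $2$ we have $\log(\lambda/r)\le\log2+\max(-\ell)$, and $-\ell(x)=\log\lambda(x,x+1)\le\omega(1/\sigma)$. Hence $r\le2$. From now on we write
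\[
a=r/\sigma,\qquad y=x+r,\qquad\varphi=\varphi_r,\qquad\Theta(x,t)=\log\frac{\Lambda(r)}{\lambda(x,y)}\ge0 .
\]
Choose a dyadic $\ve$ comparable to $\min(r,\sigma)$, so that $\ve\le\min(r,\sigma)/10$ and $\ell$ varies by at most $0.01$ over distances $\ve$. Put $\Omega=N^{10B}$.

Let $x'=x+d$ and $y'=y+d$, with $0<d\le r/2$. The quantities $\lambda$ are lambda lengths in the sense of Penner \cite{Pe}, and satisfy the elementary Ptolemy identity
\begin{equation}\label{ptolemy}
\lambda(x,y)\lambda(x',y')=\lambda(x,y')\lambda(x',y)+\lambda(x,x')\lambda(y,y').
\end{equation}
Put $s=d/r$. Both $\omega(a+sa)+\omega(a-sa)-2\omega(a)$ and $2\omega(sa)-2\omega(a)$ are at most $-\frac3{16}a^{3/4}s^2$. Bounding the right side of (\ref{ptolemy}) by $\Lambda$ thus gives $\Theta(x)+\Theta(x')\ge\frac3{16}a^{3/4}s^2$. Consequently, two points of $\{\Theta\le\delta\}$ with the same $t$ are at distance
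\begin{equation}\label{width}
\text{at most }\ w=4r\delta^{1/2}a^{-3/8}\quad\text{ or more than }\ r/2 .
\end{equation}

Let $\PP^-=\PP$ and $\PP^+$ be the laws of the walks with phases $x$ and $y$, and let $L^\pm$ be their densities with respect to $\PP^\varphi$. The trapezoidal rule gives $c_p(x)+c_p(y)-2c_\varphi=O(\varphi^2)$. So, by (\ref{density}),
\[
\log L_t^-+\log L^+_t=2(\Theta_t-\Theta_{t_0})+O\Big(\int_{t_0}^t\varphi^2\Big),
\]
where $\Theta_t=\Theta(x_t,t)$. With $\Psi(L)=L-1-\log L\ge0$, we get for bounded stopping times $T$
\begin{equation}\label{entropy}
\E^\varphi\big[\Psi(L_T^-)+\Psi(L_T^+)+2\Theta_T\big]\le2\Theta_{t_0}+C\,\E^\varphi\int_{t_0}^T\varphi^2 .
\end{equation}

Given $\delta,\delta'\le1/10$ and $A>0$, let $T_*$ be the first time at which $\Theta\ge\delta$, or $\max|\log L^\pm|\ge\delta'$, or $\int\varphi=A$. Suppose that
\begin{equation}\label{small}
(\Theta_{t_0}+M(r)A)(1/\delta+1/\delta'^2)\quad\text{is small.}
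\end{equation}
Then by (\ref{entropy}) the first two alternatives have small probability, and so
\begin{equation}\label{lower}
\E^\pm\int_{t_0}^{T_*}\varphi\ge A/2 .
\end{equation}
In each case below we contradict (\ref{lower}).

\subsection{Short pairs: $a\le\Omega^3$}
Start where $\Theta=0$, and take $\delta=a^{3/4}\Omega^{-8}$, $\delta'=1/10$, $A=\Omega^4$. By Lemma \ref{l:holder} and subadditivity, $M(r)\le CaM(\sigma)$. So the quantity in (\ref{small}) is at most $Ca^{1/4}M(\sigma)\Omega^{12}$. If $r\ge\sigma^2$, this is small by Proposition \ref{p:modulus}. If $r<\sigma^2$, it is small because $a\le r^{1/2}$.

In (\ref{width}) we have $w=4r\Omega^{-4}\le\eta$, so $\{\Theta\le\delta\}$ is $\ve$-clustered. By (\ref{escape}), $\E\int^{T_*}\varphi\le C\Omega^3$. This contradicts (\ref{lower}).

\subsection{Two lemmas}
For long pairs, $w$ may exceed $\sigma$, and we must confine the walk further. Below, the walk starts at $(x,t_0)$, and a \emph{visit} to an interval of phases is always at a time in $t_0+\{1,2,\dots\}$.

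\begin{lemma}\label{l:sharp}
Let $E$ be the event that the first visit to $[x-3\ve,x+3\ve]$ is within $\eta/2$ of $x$, and that $\int\ve p\le c_0$ until then. If the constant $c_0$ is small, then $\PP(E)\le0.99$.
\end{lemma}

\begin{proof}
Suppose not. Keeping the target interval and the time class $t_0+\Z$ fixed, let $\cS$ be the set of starting points from which $E$ has probability at least $3/4$. By Doob's inequality, the walk from $(x,t_0)$ returns without leaving $\cS$ with probability at least $0.95$.

Suppose two points in a slice of $\cS$ differ by $d$, with $\eta<|d|<\ve$. By (\ref{density}) and the choice of $\ve$, shifting the phase by $d$ multiplies the probability of the paths in $E$ by at least $0.9$. From the second point, the first visit to $[x-2\ve,x+2\ve]$ is then within $\eta/2$ of $x+d$ with probability above $1/2$. It is also within $\eta/2$ of $x$ with probability at least $3/4$. This is impossible. Hence $\cS$ is $\ve$-clustered and $v$ is $\ve$-resonant, a contradiction.
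\end{proof}

\begin{lemma}\label{l:tail}
Let $R$ be large and let $T$ be a stopping time. Let $E$ be an event, determined by time $T$, on which $T$ is a visit to $[x-R\sigma,x+R\sigma]$ and $\int^T\sigma p\le e^{-C_1R}$. If the constant $C_1$ is large, then
\[
\E\big[p(x)/p(x_T);E\big]\le1+e^{-R}.
\]
\end{lemma}

\begin{proof}
Regard $E$ as a fixed set of stopped lattice paths. Let $W(x')=\E^0[\exp\int^Tc_p;E]$, computed with initial phase $x'$. The left side above is $W(x)$. Suppose it exceeds $1+e^{-R}$.

Let $x'$ be such that the mass $\psi$ between $x$ and $x'$ is at most $e^{C_2R}\sigma p(x)$. While $\psi\le e^{C_3R}\sigma p$ along a path in $E$, we have $\int\psi\le e^{(C_3-C_1)R}$. By (W1), the paths in $E$ on which this bound on $\psi$ fails have probability at most $3e^{(C_2-C_3)R}$. Also $p(x)/p(x_T)\le e^{CR}$ by Lemma \ref{l:holder}. For $C_2\ll C_3\ll C_1$ it follows that $W(x')\ge1+e^{-R}/2$.

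Since the probability of $E$ from $x'$ is at most $1$, (\ref{density}) gives a point $x''$ within $R\sigma$ of $x'$ with $p(x'')\le p(x')/(1+e^{-R}/2)$. The mass between $x'$ and $x''$ is at most $e^{CR}\sigma p(x')$. Iterate from $x'=x$. By summing a geometric series, the total mass swept stays below $e^{C_2R}\sigma p(x)$ if $C_2$ is large. So the iteration never stops, and $\inf p=0$. This is false.
\end{proof}

\subsection{Long pairs: $a>\Omega^3$}
We first show that $r$ is small. Run $\PP^\varphi$ from a zero of $\Theta$ for time $10/r$. By (\ref{entropy}), (\ref{depth}) and (W2), with positive probability $\Theta\le C/r$ throughout and the path moves by at most $Cr^{-C}$. Two phases at times differing by an integer are within $r/2$, and hence within $Ca^{-3/8}$ by (\ref{width}). Now (\ref{dio}) gives $a\le Cr^{-C}$, that is, $r\le C\sigma^c$. By Proposition \ref{p:modulus}, $M(r)$ is smaller than any fixed power of $1/\Omega$.

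Define the \emph{depths} of the two endpoints by
\[
b^-=\log\frac{\varphi}{\sigma p(x)},\qquad b^+=\log\frac{\varphi}{\sigma p(y)} .
\]
They are at least $-C$ by Lemma \ref{l:holder}, and $b^-+b^+=2\log(\Lambda(r)/\sigma)-2\Theta$. By (\ref{density}), before $T_*$ each changes by at most $CA+1$. We distinguish two cases.
\begin{itemize}
\item[(I)] Some point has $\Theta\le\Omega^{-3}$ and both depths at least $\Omega$. Start there, with $\delta=\delta'=\Omega^{-1}$ and $A=\Omega^{1/2}$.
\item[(II)] There is no such point. Start where $\Theta=0$, with $\delta=\delta'=\Omega^{-3}$ and $A=\Omega^2$.
\end{itemize}
In both cases (\ref{small}) holds. Assume that $b^-\ge b^+$ at the start; otherwise exchange the roles of $x$ and $y$.

Before $T_*$ the walk stays in a set $\cS$ on which $\Theta\le\delta$, $b^-\ge a/2$, and $b^-$ lies in a fixed interval of some length $B_0$. In case (I), $B_0\le C\Omega^{1/2}$ and $b^+\ge\Omega/2$ on $\cS$. In case (II), $b^+\le\Omega$ on $\cS$, so $B_0\le C\Omega$. By (\ref{width}), each slice of $\cS$ splits into $r/2$-separated groups of diameter at most $4\sigma a^{5/8}$.

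Let $x<x'=x+d$ lie in one group. The last term in (\ref{ptolemy}) is at most $e^{-a}\Lambda(r)^2$, and $\Lambda(r+d)\Lambda(r-d)\le\Lambda(r)^2$. Hence $\lambda(x',y)=e^{O(\delta)}\Lambda(r-d)$. By Lemma \ref{l:holder} and $b^-\ge a/2$, the mass of $[x,x']$ is at most $e^{-a/3}\varphi$. Comparing $\lambda(x,y)$ with $\lambda(x',y)$, we find
\begin{equation}\label{slope}
2d/\sigma-C\delta\le\ell(x')-\ell(x)\le4d/\sigma+C\delta .
\end{equation}
Put $\zeta=\eta/\sigma$ and $R=\Omega^{3/4}$. Then $\zeta$ is comparable to $\Omega^{-1/10}$, so $\delta+e^{-R}\ll\zeta^2$. Before $T_*$, the integral conditions in Lemmas \ref{l:sharp} and \ref{l:tail} hold at $x$, and in case (I) also at $y$.

\emph{Claim 1. In each slice, an interval of length $\sigma$ is visited before $T_*$ at most $C\zeta^{-2}$ times on average.}

Condition on the past up to a visit at $x$. Let $T_1$ and $T_2$ be the next visits within $3\ve$ and within $c_1\eta$ of $x$, where $c_1$ is a small constant. It suffices to show that $\PP(T_2\ge T_*)\ge c_1\zeta$. Suppose not. By Lemma \ref{l:sharp}, with probability at least $0.005$ we have $T_1<T_*$ and $|x_{T_1}-x|>\eta/2$.

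Suppose this happens with $x_{T_1}<x$ with probability at least $0.002$. Stop at $T_1$ on that event, and at $T_2$ otherwise. By (\ref{slope}), the expectation in Lemma \ref{l:tail} is then at least $1+c\zeta-Cc_1\zeta-C\delta$, a contradiction.

Otherwise it happens with $x_{T_1}>x$ with probability at least $0.002$. Apply Lemma \ref{l:tail} from $x_{T_1}$, with $T=T_2$. By (\ref{slope}), the conditional probability of $T_2<T_*$ is at most $1-c\zeta$. For small $c_1$ this is again a contradiction. The claim follows.

\emph{Claim 2. In case (I), the same bound holds for intervals of length $R\sigma$.}

Condition on the past up to a visit at $x$, and let $T$ be the next visit within $R\sigma$ of $x$. Lemma \ref{l:tail} applies to $\{T<T_*\}$ under both $\PP^-$ and $\PP^+$. On this event the two conditional laws have relative density $e^{O(\delta)}$. Both depths are at least $\Omega/2$, so $\varphi(x_T)=e^{O(\delta)}\varphi(x)$. Since $\Theta\le\delta$, this gives $p(y)/p(y_T)=e^{O(\delta)}p(x_T)/p(x)$. Adding the two inequalities from Lemma \ref{l:tail}, we obtain
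\[
\E\big[\cosh(\ell(x_T)-\ell(x));T<T_*\big]\le1+C\delta .
\]
Together with Lemma \ref{l:sharp} and (\ref{slope}), this gives $\PP(T\ge T_*)\ge c\zeta^2$, and proves the claim.

Finally, $\varphi=\sigma e^{b^-+\ell}$. Let $\varphi_{\max}$ be the supremum of $\varphi$ on a group. By (\ref{slope}), at distance $d$ from the right end of the group we have $\varphi\le e^{B_0+1-2d/\sigma}\varphi_{\max}$. Cut the group into intervals of length $R'\sigma$, with $R'=R$ in case (I) and $R'=1$ in case (II). The suprema of $\varphi$ on these intervals add up to at most $C(1+B_0/R')\varphi_{\max}$. The groups are $r/2$-separated, so $\sum\varphi_{\max}\le C$. The two claims now give
\[
\E\int_{t_0}^{T_*}\varphi\le C\zeta^{-2}(1+B_0/R').
\]
This is $O(\Omega^{1/5})$ in case (I) and $O(\Omega^{6/5})$ in case (II). Both contradict (\ref{lower}), and Proposition \ref{p:first} is proved. \qed

\section{Higher derivatives}\label{s:higher}

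\begin{proof}[Proof of Proposition \ref{p:higher}]
Suppose $\ell$ is bounded in $C^s$ for some non-integer $s\ge3/4$. We show that it is bounded in $C^{s'}$ for all $s'<s+1/20$; the proposition then follows by induction. Constants may now depend on $s$ and on the assumed bound. Fix a small $\vartheta>0$, depending on $s$. We write $\lesssim$ for an inequality up to a factor $C_\vartheta\ve^{-C\vartheta}$, where $\ve$ is small and dyadic.

Let $S$ be a smooth Fourier cutoff in $x$ to frequencies of size at most $\ve^{\vartheta-1}$, with multiplier equal to $1$ near zero. Put
\[
H=Sh,\qquad R=Sf(t,h)-f(t,H),\qquad\xi=(h-H)/H_x,\qquad\nu=\ve^{s+1}.
\]
Then $H_x\ge c$ and $|\xi|\lesssim\nu$. We also have
\begin{equation}\label{remainder}
|R|\lesssim\ve\nu,\qquad|R_x|\lesssim\nu .
\end{equation}
To see this, write $h(x+y)=P(y)+e(y)$, with $P$ the Taylor polynomial and $|e(y)|\le C|y|^{s+1}$. Then $f(h(x+y))=f(P(y))+f_u(h(x))e(y)+O(|y|^{s+2})$. The kernel of $S$ has vanishing moments. So, with errors $\lesssim\ve\nu$, both $Sf(h)$ and $f(H)$ equal $f(h)+f_u(h)(H-h)$. The bound on $R_x$ follows by interpolation with $|\partial_x^nR|\le C_n\ve^{n(\vartheta-1)}$.

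We divide the linearized equation by $H_x$, as in Moser's treatment of minimal foliations \cite{Mo}. Let $\cL_H$ be the jump operator with rates $JH_x(x\pm\rho)/H_x(x)$. Since $DH+\Delta H+f(t,H)+F=-R$,
\begin{equation}\label{xi}
(D+\cL_H)\xi=\frac{R}{H_x}+\frac{\xi R_x+O(\xi^2)}{H_x}.
\end{equation}
The last fraction is $\lesssim\ve^{7/4}\nu$.

Let $\Pi$ be convolution in $x$ with a kernel $\ve^{-1}K(\cdot/\ve)$, where $\widehat K$ is smooth, supported in $[1/4,4]$ and equal to $1$ on $[1/3,3]$. We claim that $g=\Pi\xi$ satisfies
\begin{equation}\label{gain}
\max|g|\le\ve^{1/20}\nu .
\end{equation}

Consider the walk up to any stopping time $T$ with $\E(T-t_0)\le C/\ve$. Put $\xi^y=\xi(\cdot-y)$, and let $\nabla$ denote differences with step $\pm\rho$. The rates of $\cL_H$ at $x-y$ and of $\cL$ at $x$ differ by $\lesssim(\ve+|y|)^{3/4}$. By (\ref{xi}) and (\ref{remainder}), $|(D+\cL)\xi^y|\lesssim(\ve+|y|)^{3/4}\nu$. Dynkin's formula for $(\xi^y)^2$, followed by the Cauchy-Schwarz inequality, gives
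\[
\E\int^T|\nabla\xi^y|^2\lesssim\ve^{-1/4}(1+|y|/\ve)\nu^2,\qquad\E\int^T|\nabla\xi^y|\lesssim\ve^{-5/8}(1+|y|/\ve)\nu .
\]
Now apply $\Pi$ to (\ref{xi}). The term $\Pi(R/H_x)$ is smaller than any power of $\ve$, because the $n$-th derivative of $R/H_x$ is $O(\ve^{n(\vartheta-1)})$. Replacing the rates by those of $\cL$ costs $\lesssim(\ve+|y|)^{3/4}|\nabla\xi^y|$, integrated against the modulus of the kernel. Therefore
\begin{equation}\label{drift}
\E\int^T|(D+\cL)g|\lesssim\ve^{1/8}\nu .
\end{equation}

Suppose (\ref{gain}) fails. Let $G$ be $g$ divided by its value at a maximum point of $|g|$, and put $\cS=\{1-\operatorname{Re}G<\ve^{1/20}\}$. The spectrum of $G$ lies in $[1/(4\ve),4/\ve]$. So $|G(x+iy)|\le e^{-y/\ve}$ and $|G''|\le C\ve^{-2}$ in the upper half-plane. Taylor's formula at $y=c\ve$ gives $|G'|\ge c/\ve$ on $\cS$, a quantitative form of Hopf's lemma. Also $|G-1|\le2\ve^{1/40}$ on $\cS$. Hence two points in a slice of $\cS$ which are within $c\ve$ are in fact within $C\ve^{1+1/40}$.

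Thus $\cS$ is $\ve'$-clustered for a dyadic $\ve'$ comparable to $\ve$. Start the walk at the maximum point. By (\ref{escape}), the estimate (\ref{drift}) applies to $T=T_\cS$. Dynkin's formula for $1-\operatorname{Re}G$ yields $\ve^{1/20}\lesssim\ve^{1/8-1/20}$, which is false for small $\vartheta$ and $\ve$. This proves (\ref{gain}).

Finally, $h=H+H_x\xi$, and $H$ has frequencies much smaller than $1/\ve$. So the Littlewood-Paley block of $h-x$ at frequencies in $[1/(2\ve),2/\ve]$ equals that of $H_xg$, and is $O(\ve^{s+1+1/20})$. This is the required gain.
\end{proof}

\section{Proof of Theorem \ref{t:main} and Corollary \ref{c:main}}

We return to the original direction of time.

\begin{proof}[Proof of Theorem \ref{t:main}]
The bound $N^{-2}$ in Proposition \ref{p:rare} is summable over dyadic $\ve$. Choose $\kappa$ and then $\ve_0$ so that, for every rational $\rho$, the hypotheses of Proposition \ref{p:higher} hold outside a set of outer measure at most $\delta$ per unit interval. This fixes the constants $C_m$.

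The set of pairs $(\rho,v)$ having a smooth hull function which satisfies (\ref{bounds}) is closed. Indeed, normalize $h(0,0)=0$. The forces are locally bounded, and the equation bounds the time derivatives of all $\partial_x^mh$, so the Arzel\`a-Ascoli theorem applies. The measure of the sections of a compact set is upper semicontinuous. Thus the lower bound $1-\delta$ passes from rational $\rho$ to all $\rho$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:main}]
(i) The function $h(x+n\rho+(v+s)t,t)$ solves (\ref{fk}) with $F$ replaced by $F+sh_x$. The comparison principle gives (\ref{mobility}), and hence the uniqueness of $F$.

We may assume $v$ irrational. Let $u$ be synchronized with mean spacing $\rho$, and write $u_n(t)=h(\theta_n(t)+n\rho+vt,t)$. Then $\theta$ is bounded. Following sites at which $\theta$ approaches its supremum, we find a limit of integer translates of $u$ which touches some $u^x$ from below. By the strong comparison principle it equals $u^x$. So $u^x$ and its integer translates are ordered with respect to $u$. By density, so is every $u^{x'}$. The non-empty closed sets $\{x':u^{x'}\le u\}$ and $\{x':u^{x'}\ge u\}$ cover $\R$, so they intersect.

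(ii) The singular part of the measure $dv$ is carried by the forces at which $\partial v/\partial F=\infty$. As $v$ is continuous and monotone in $F$, the mass of this set is the Lebesgue measure of its image. By (\ref{mobility}) the image is null.

(iii) The image of the interval contains a compact set of positive measure on which (\ref{bounds}) holds. By (\ref{mobility}), $v$ is Lipschitz on the preimage of this set. So the preimage has positive measure, and it meets no plateau.
\end{proof}

\section{Discussion}

The exceptional set in Theorem \ref{t:main} is obtained by exclusion and may depend on $f$. We do not know whether a Diophantine condition such as (\ref{dio}) alone is sufficient, as it is for circle maps. We also do not prove that $h$ is analytic when $f$ is. Since the force is the parameter, the theorem describes almost every speed along the load curve of a ratchet, and makes no assertion about one prescribed load such as $F=0$.

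Two features of the model were used. Harmonic springs make the density (\ref{density}) free of factors attached to jumps; a general convex interaction would require control of those factors. Nearest-neighbour coupling in one dimension is essential to Section \ref{s:rare}, where paths which cross must meet. For longer-range or higher-dimensional lattices, the main missing ingredient is a substitute for Proposition \ref{p:rare}.

\end{document}
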